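\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tA}{\tilde{\mathcal{A}}}
\newcommand{\tB}{\tilde{\mathcal{B}}}
\newcommand{\cc}{C^\infty_c}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\hz}{\mathbb{H}}
\newcommand{\oX}{\overline{X}}
\newcommand{\aps}{\mathrm{APS}}
\newcommand{\ind}{\operatorname{index}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Spec}{\operatorname{Spec}}
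\newcommand{\ve}{\varepsilon}
\newcommand{\ud}{\tfrac12}

\begin{document}

\title[The $L^p$ Dirac index on conical and stratified spaces]
{The $L^p$ index of Dirac operators on asymptotically conical
manifolds and stratified spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the index of the spin Dirac operator from $L^p$ to $L^q$,
$1\le p,q\le\infty$, for metrics which are only asymptotically conical,
and we determine when the operator is Fredholm. No rate of convergence
is assumed. The formula of Legrand and Moroianu acquires a local defect,
and we find the optimal rate which forces the defect to vanish. The index
formula holds for elliptic cone operators of any order. For $1<q<\infty$
we extend it to Dirac operators on stratified spaces of arbitrary depth,
under a spectral gap condition on the links which we show to be necessary
for the Fredholm property on the natural Sobolev domain.
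\end{abstract}
\maketitle

\section{Introduction}

Let $(X,g_0)$ be a spin manifold of even dimension $n$ with isolated
conical singularities, so that $g_0=dr^2+r^2g_M$ near $r=0$. Legrand and
Moroianu \cite{lm} computed the index of the chiral Dirac operator
\[D^+_{p,q}:\cc(X,\Sigma^+)\subset L^p(X,\Sigma^+)\to L^q(X,\Sigma^-)\]
for $1<p,q<\infty$. They left open the case of asymptotically conical
metrics, the case of general elliptic cone operators, and the Fredholm
property. We answer these questions, and then we pass to singularities
which are not isolated.

A smooth metric $g$ on $X$ will be called \emph{asymptotically conical} if
\[\ve_k:=\sup_{e^{-k-1}\le r\le e^{-k}}
\left(|g-g_0|_{g_0}+r|\nabla^{g_0}g|_{g_0}\right)\longrightarrow0
\qquad\text{as }k\to\infty.\]
As in \cite{lm}, put $\alpha_1:=\frac np-\frac{n-1}2$ and
$\alpha_2:=\frac{n+1}2-\frac nq$. Let $K_q$ be the kernel of the closure
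of $D^+_{1,q}$, and let $\cC_{p,q}:=K_q/(K_q\cap L^p)$. Let $d_q$ be the
dimension of the space of germs at $r=0$ of negative harmonic spinors in
$L^{q'}$, modulo those which lie in $r^\sigma L^{q'}$ for some $\sigma>0$.

\begin{theorem}\label{main}
Let $g$ be asymptotically conical and $1\le p,q\le\infty$.
\begin{enumerate}
\item[(a)] The index of $D^+_{p,q}$ is well defined, and
\[\ind(D^+_{p,q})=\int_X\hat A(g_0)+\ud\eta_{[\alpha_2,\infty)}(M)
-d_q-\dim\cC_{p,q}.\]
We have $0\le d_q\le\dim\ker(D_M-\alpha_2)$, and $\cC_{p,q}=0$ when
$\alpha_1+\alpha_2>0$.
\item[(b)] Assume that $q>1$, $p<\infty$ and
\begin{equation}\label{rate}
\sum_k\exp\Big(-C\sum_{j\le k}\ve_j\Big)=\infty
\quad\text{for every }C>0.
\end{equation}
Then $d_q=0$, and for $\alpha_1+\alpha_2\le0$ the space $\cC_{p,q}$ is the
Calder\'on term $\cC_{[\alpha_2,-\alpha_1]}$. The same holds without these
assumptions if neither $\alpha_2$ nor $-\alpha_1$ is an eigenvalue of $D_M$.
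\item[(c)] The closure of $D^+_{p,q}$ is Fredholm if and only if either
$\alpha_1+\alpha_2>0$, or $\alpha_1+\alpha_2=0$, $q>1$, $p<\infty$ and
$\alpha_2\notin\Spec D_M$.
\end{enumerate}
\end{theorem}

The eta invariant is recalled in Section \ref{back}, and the Calder\'on
term is defined in \eqref{cald}. For $g=g_0$ we recover the theorem of
\cite{lm}. (Its second formula is printed with $\eta_{[-\alpha_1,\infty)}$
in the arXiv version; the proof given there yields
$\eta_{[\alpha_2,\infty)}$.) Theorem \ref{main} is a special case of
Theorem \ref{general}, which treats elliptic cone operators of any order.

\begin{cor}
The closure of $D^+_{p,p}$ is Fredholm for every asymptotically conical
metric and every $1\le p\le\infty$. If $1<p<\infty$ and
$|g-g_0|+r|\nabla^{g_0}g|=o(1/|\log r|)$, then its index is the same as
for $g_0$.
\end{cor}

Condition \eqref{rate} is optimal. In particular $o$ cannot be replaced
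by $O$ in the corollary.

\begin{theorem}\label{sharp}
Let $q>1$, and assume that $\alpha_2$ is a non-zero eigenvalue of $D_M$.
Let $(e_k)$ be a non-increasing sequence which tends to $0$ and violates
\eqref{rate}. Then there is a metric $g$ with $\ve_k=O(e_k)$ and
$d_q=\dim\ker(D_M-\alpha_2)$.
\end{theorem}

Next let $X$ be the regular part of a compact \emph{wedge space}
(Definition \ref{wedge}). Near each singular point, $X$ is asymptotic to
the product of some $\rz^b$ with the cone over a link $L$, which may itself
be singular. The points with $b=0$ are the \emph{vertices}, and $M$ now
denotes the union of their links. The other links, together with all
iterated links of links, are the \emph{edge links}. Consider the condition
\begin{equation}\tag{$W_q$}
\begin{gathered}
\Spec D_L\cap\big[-|\alpha_L|,|\alpha_L|\big]=\emptyset
\quad\text{for every edge link }L,\\
\text{where }\alpha_L:=\tfrac{c+1}2-\tfrac cq,\quad c:=\dim L+1.
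\end{gathered}
\end{equation}
Let $\rho$ be the distance to the singular set. Let $N[0,\alpha)$ be the
number of eigenvalues of $D_M$ in $[0,\alpha)$, understood as
$-N[\alpha,0)$ for $\alpha<0$.

\begin{theorem}\label{strat}
Let $X$ be a spin wedge space of even dimension $n$ and of any depth, and
let $1<q<\infty$.
\begin{enumerate}
\item[(a)] The operator $D^+:\{u;\ u/\rho,\nabla u\in L^q\}\to L^q$ is
Fredholm if and only if $(W_q)$ holds and $\alpha_2\notin\Spec D_M$.
\item[(b)] Assume $(W_q)$. If $\alpha_2\in\Spec D_M$, assume also that the
metric tends to its model at the vertices at a rate $O(r^\sigma)$,
$\sigma>0$. Then for $1\le p<\infty$,
\[\ind(D^+_{p,q})=\ind_\aps(X)-N[0,\alpha_2)-\dim\cC_{p,q}.\]
The last term vanishes for $\alpha_1+\alpha_2>0$, and the Fredholm
criterion of Theorem \ref{main}(c) holds unchanged.
\end{enumerate}
\end{theorem}

Here $\ind_\aps(X)$ is a weighted $L^2$ index, independent of $p$ and $q$,
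defined in Section \ref{lpwedge}. For isolated singularities it equals
$\int_X\hat A(g_0)+\frac12\eta_{[0,\infty)}(M)$. For the wedge metrics
with invertible link operators studied by Albin and Gell-Redman, it is the
index computed in \cite{agr2}. Note that $(W_2)$ asks for a spectral gap
larger than $\frac12$. For a simple edge of codimension $c$ and
$q=\frac{2c}{c+1}$, invertibility of the link operators suffices.

The $L^2$ index on cones is due to Chou \cite{chou}, and was extended to
general cone operators by Br\"uning and Seeley \cite{bs} and Lesch
\cite{lesch}. Gil, Loya and Mendoza \cite{glm} identified the $L^2$ index
of the closure with the index at a nearby weight, an idea which we also
use. Closed extensions in a fixed $L^p$, $1<p<\infty$, and their Fredholm
property are treated in \cite{css,ss}, for coefficients smooth up to $r=0$.
Cecchini, Hanke, Schick and Sch\"onlinner \cite{chss} allow $C^2$
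convergence without a rate, in $L^2$ and with no link spectrum in
$[-\frac12,\frac12]$. For the $L^2$ theory of Dirac operators on wedge
spaces see \cite{agr1,agr2,hlv}.

The proofs go as follows. For isolated singularities we work on the
conformal cylinder, as in \cite{lm}. Instead of separating variables, we
estimate the finitely many solutions with critical growth, and we describe
the domain of the adjoint. For wedge spaces we use induction on the depth,
as in \cite{almp}. The model near a singular point is conformal to the
product of the link with a hyperbolic space, and we invert it by a contour
integral of Da Prato--Grisvard type \cite{dpg}. For smooth links, the $L^p$
spectrum of such products was found by Ammann and Gro{\ss}e \cite{ag}.

\section{Background}\label{back}

\subsection{Index in Banach spaces}
Following \cite{lm}, the index of a densely defined closable operator $T$
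is $\dim\ker\overline T-\dim\ker T'$, where $T'$ is the adjoint, provided
both numbers are finite. As the source or the target of an operator,
$L^\infty$ means the closure of $\cc$ in the uniform norm. The notation
$L^{q'}$, with $\frac1q+\frac1{q'}=1$, always has its usual meaning. If $T$
is a differential operator with domain $\cc$, then $T'$ is the formal
adjoint $T^*$ on its maximal distributional domain. By the closed range
theorem, $\overline T$ is Fredholm if and only if $T'$ has
finite-dimensional kernel and cokernel, and the two indices are then
opposite.

\begin{lemma}\label{fa}
Let $T:\cA\to\cB$ be a bounded Fredholm operator between Banach spaces.
\begin{enumerate}
\item If $\cB_0\subset\cB$ is a dense subspace, then
$T:T^{-1}\cB_0\to\cB_0$ has the same kernel and cokernel as $T$.
\item Let $\cA_0\subset\cA$ and $\cB_0\subset\cB$ be densely embedded
Banach spaces. Suppose that $T$ and a parametrix $G$ of $T$ restrict to
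bounded operators between them, inverse to each other modulo compact
operators. Then $T:\cA_0\to\cB_0$ has the same kernel and index as $T$.
\item If $\cA$ embeds continuously in $L^1_{\mathrm{loc}}(X)$, there is a
compact set $F\subset X$ with
$\|u\|_\cA\le C(\|Tu\|_\cB+\|u\|_{L^1(F)})$.
\end{enumerate}
\end{lemma}
\begin{proof}
A dense subspace maps onto the finite-dimensional cokernel, which gives
(1). In (2), restriction can therefore only shrink kernels and enlarge
cokernels. This applies to both $T$ and $G$, whose indices are opposite, so
no dimension changes. For (3), choose finitely many test sections which
separate the points of $\ker T$.
\end{proof}

\subsection{Cylindrical ends}
Extend $r$ to a positive function on $X$ and set $t:=-\log r$. The metric
$r^{-2}g_0$ equals $dt^2+g_M$ for large $t$. Until the end of Section
\ref{slow}, function spaces refer to this metric unless another one is
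indicated. Put
\[Z:=\rz\times M,\quad Z_k:=[k,k+1]\times M,\quad
Z_k':=[k-1,k+2]\times M.\]
Fix a smooth $\chi:\rz\to[0,1]$, equal to $0$ for $t\le0$ and to $1$ for
$t\ge1$, and let $\chi_k(t):=\chi(t-k)$.

For $1<w<\infty$ let $H^{\theta,w}$ be the Bessel potential spaces on $X$
or $Z$, and let $H^{\theta,w}_\delta:=e^{-\delta t}H^{\theta,w}$ and
$L^p_\delta:=e^{-\delta t}L^p$. We use their standard duality,
interpolation and embedding properties \cite{triebel}. We also use that
$C^s$ functions are multipliers of $H^{\theta,w}$ for $|\theta|<s$, and
that the norm is equivalent to the $\ell^w$ sum of its localizations by a
periodic partition of unity.

Let $P_0$ be a translation-invariant elliptic differential operator of
order $m\ge1$ on $Z$. Let $\cN_0(\delta)$ be the span of the solutions of
$P_0u=0$ of the form $e^{-\zeta t}\sum_{j=0}^l t^j\phi_j$, with
$\Re\zeta=\delta$ and $\phi_j$ sections over $M$. Put
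$N(\delta):=\dim\cN_0(\delta)$ and $\Lambda:=\{\delta;N(\delta)\neq0\}$.
We take the following facts from \cite{an,lmo}. They are stated there for
integer $\theta$, and follow in general by duality and interpolation.
\begin{itemize}
\item $\Lambda$ is discrete and $N(\delta)$ is finite. The corresponding
number for $P_0^*$ is $N(-\delta)$.
\item For $\delta\notin\Lambda$ and $0\le\theta\le m$, the operator
$P_0:H^{\theta,w}_\delta(Z)\to H^{\theta-m,w}_\delta(Z)$ is invertible.
\item If $[-\sigma,\sigma]\cap\Lambda\subset\{0\}$ and $\sigma>0$, the
kernel of $P_0$ in $\cosh(\sigma t)H^{\theta,2}(Z)$ is $\cN_0(0)$.
\item An elliptic operator on $X$ which equals $P_0$ for large $t$ is
Fredholm from $H^{\theta,w}_\delta$ to $H^{\theta-m,w}_\delta$ for
$\delta\notin\Lambda$. Its index $I(\delta)$ is locally constant, and
independent of $\theta$ and $w$.
\end{itemize}
We write $\gamma-$ and $\gamma+$ for numbers slightly smaller and slightly
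larger than $\gamma$.

\subsection{The Atiyah-Patodi-Singer formula}
We keep the conventions of \cite{lm}. The chiral Dirac operator of
$r^{-2}g_0$ is $\partial_t+D_M$ for large $t$. The number
$\eta_{[\delta,\infty)}(M)$ is the regularized trace of the operator which
is $1$ on the eigenspaces of $D_M$ with eigenvalue at least $\delta$, and
$-1$ on the others. For this Dirac operator $\Lambda=\Spec D_M$, and the
theorem of \cite{aps}, in the form of \cite[Section 2]{lm}, together with
the conformal invariance of $\hat A$, gives
\begin{equation}\label{aps}
I(\gamma-)=\int_X\hat A(g_0)+\ud\eta_{[\gamma,\infty)}(M).
\end{equation}
Recall also the conformal covariance \cite{hitchin}:
\begin{equation}\label{conf}
D_{r^{-2}g}=r^{\frac{n+1}2}D_g\,r^{-\frac{n-1}2}.
\end{equation}

\section{Step 1: Solutions near the singularity}

\begin{defi}
An elliptic differential operator $P$ of order $m$ on $X$, with smooth
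coefficients, is \emph{admissible} with limit $P_0$ and rate $\ve_k\to0$
if, for some $s\in(0,1)$, the coefficients of order $m$ of $P-P_0$ are
$O(\ve_k)$ in $C^s(Z_k)$, and the other coefficients are $O(\ve_k)$ in the
uniform norm on $Z_k$.
\end{defi}

If $r^{-m}P$ is an elliptic cone operator in the usual sense, then $P$ is
admissible with $\ve_k=e^{-k}$. The dimension $n\ge2$ need not be even here.

Fix $\theta:=m-s/2$ and put $\ve_k':=\sum_{|j-k|\le4}\ve_j$. By the
multiplier property, for $u$ supported in $[k-2,k+3]\times M$,
\begin{equation}\label{pert}
\|(P-P_0)u\|_{H^{\theta-m,w}}\le C_w\ve_k'\|u\|_{H^{\theta,w}}.
\end{equation}
By duality \eqref{pert} holds for $P^*$, with $\theta$ replaced by
$\theta^*:=s/2$. \emph{All results of this section hold also for $P^*$,
with this replacement.}

Define $R_T:=\chi_T(P-P_0)$ and $P_T:=P_0+R_T$ on $Z$. By \eqref{pert} and
localization, the norm of $R_T:H^{\theta,w}\to H^{\theta-m,w}$ tends to $0$
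as $T\to\infty$. This remains true, uniformly, with weights whose
logarithms have uniformly bounded derivatives. So for given $w$ and
$\delta\notin\Lambda$, the operator
$P_T:H^{\theta,w}_\delta\to H^{\theta-m,w}_\delta$ is invertible for large
$T$.

\begin{lemma}\label{fred}
For $\delta\notin\Lambda$, the operator
$P:H^{\theta,w}_\delta(X)\to H^{\theta-m,w}_\delta(X)$ is Fredholm. Its
index is the index $I(\delta)$ of $P-R_T$, for any large $T$.
\end{lemma}
\begin{proof}
Patch $P_T^{-1}$ with an interior parametrix. The errors are compact, since
the commutators with the cut-off functions have order $m-1$ and compact
support. The same applies to $P-\tau R_T$, $0\le\tau\le1$, which is a
continuous path of admissible operators for large $T$.
\end{proof}

\begin{lemma}\label{local}
Let $j:=m-1$ for $P$, and $j:=0$ for $P^*$. For large $k$, every solution
of $Pu=0$ near $Z_k'$ satisfies
\[\|u\|_{H^{\theta,w}(Z_k)}+\|u\|_{C^j(Z_k)}\le C_w\|u\|_{L^1(Z_k')}.\]
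\end{lemma}
\begin{proof}
Let $f(\tau)$ be the $W^{j,w}$ norm of $u$ on
$U_\tau:=[k-\tau,k+1+\tau]\times M$. For $0<\tau<\tau'\le1$ choose a
cut-off $\psi(t)$ equal to $1$ on $U_\tau$ and supported in $U_{\tau'}$.
The operator $[P,\psi]$ has order $m-1$ and coefficients
$O((\tau'-\tau)^{-m})$, and $[P^*,\psi]=-[P,\psi]^*$. In both cases, the
invertibility of $P_T$ gives
\begin{equation}\label{comm}
\|\psi u\|_{H^{\theta,w}}\le C\|[P,\psi]u\|_{H^{\theta-m,w}}
\le C(\tau'-\tau)^{-m}f(\tau').
\end{equation}
Since $j<\theta$, interpolation between $H^{\theta,w}$ and
$H^{-n,w}\supset L^1$ yields, for some $A>0$,
\[f(\tau)\le\ud f(\tau')+C(\tau'-\tau)^{-A}\|u\|_{L^1(Z_k')}.\]
Iterate along $\tau_i=1-\nu^i/2$, where $\nu<1$ and $2\nu^A>1$. As $f$ is
bounded, we get $f(\frac12)\le C\|u\|_{L^1(Z_k')}$. Now use \eqref{comm}
again. The $C^j$ bound follows by taking $w$ large.
\end{proof}

Let $\cS_\delta$ be the space of germs at $t=\infty$ of solutions of $Pu=0$
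which lie in $L^2_\delta$. Define $\cS^*_\delta$ in the same way for $P^*$.
By Lemma \ref{local}, a germ of solution lies in $L^p_\delta$ if and only
if the sequence $e^{\delta k}\|u\|_{L^1(Z_k)}$ lies in $\ell^p$. For
$1<p<\infty$ it then lies in $H^{\theta,p}_\delta$.

The next lemma is a variant of the classical asymptotic theory of
differential equations with operator coefficients \cite{an,km}.

\begin{lemma}\label{germs}
Let $\sigma>0$ and $[\gamma-\sigma,\gamma+\sigma]\cap\Lambda\subset
\{\gamma\}$. Then
\[\dim(\cS_{\gamma-\sigma}/\cS_{\gamma+\sigma})=N(\gamma).\]
For $u\in\cS_{\gamma-\sigma}\setminus\cS_{\gamma+\sigma}$ put
$x_k:=e^{\gamma k}\|u\|_{L^1(Z_k)}$.
\begin{enumerate}
\item If $P_0=\pm\partial_t+A$ with $A$ self-adjoint, then for large $k$
we have $|\log x_k|\le C(1+\sum_{j\le k}\ve_j)$.
\item If $\ve_k$ decays exponentially, then $x_k$ does not tend to $0$.
\end{enumerate}
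\end{lemma}
\begin{proof}
Conjugating by $e^{\gamma t}$, we may assume $\gamma=0$. On the space
$\cosh(\sigma t)H^{\theta,2}(Z)$ consider the equivalent norms
\[\|u\|_{(k)}:=\|u/\cosh(\sigma(t-k))\|_{H^{\theta,2}}.\]
Let $\cN$ be the kernel of $P_T$ in this space. Let $G_\pm$ be the inverse
of $P_0$ for the weight $\pm\sigma$. Then
\[G_k:=G_-\chi_k+G_+(1-\chi_k)\]
is a right inverse of $P_0$. By translation invariance, the norm of
$G_kR_T$ for $\|\cdot\|_{(k)}$ tends to $0$ as $T\to\infty$, uniformly in
$k$. Fix a large $T$. Since $P_0(1+G_kR_T)=P_T$, the map
\[u\mapsto u_k:=(1+G_kR_T)u\]
is an isomorphism from $\cN$ to $\cN_0(0)$.

Taking germs gives an isomorphism $\cN\to\cS_{-\sigma}/\cS_\sigma$. Indeed,
if the germ of $u\in\cN$ lies in $\cS_\sigma$, then
$u\in H^{\theta,2}_\sigma(Z)$, where $P_T$ is injective. Given
$u\in\cS_{-\sigma}$ and a large $k$, the section $P_T(\chi_ku)$ has compact
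support, so it equals $P_Tv$ with $v\in H^{\theta,2}_\sigma(Z)$. Then
$\chi_ku-v\in\cN$ represents the class of $u$.

In (1) and (2) we may assume $u\in\cN\setminus\{0\}$, because elements of
$\cS_\sigma$ decay exponentially while $\sum_{j\le k}\ve_j=o(k)$. On the
finite-dimensional, translation-invariant space $\cN_0(0)$, the norms
$\|\cdot\|_{(k)}$ and $\|\cdot\|_{L^1(Z_k)}$ are equivalent uniformly in
$k$. As $G_kR_T$ is small, it follows that
\[x_k\asymp\|u_k\|_{(k)}\asymp\|u\|_{(k)}.\]
Moreover $u_{k+1}-u_k=(G_--G_+)(\chi_{k+1}-\chi_k)R_Tu$, so by \eqref{pert}
\begin{equation}\label{step}
\|u_{k+1}-u_k\|_{(k)}\le C\ve_k'\|u_k\|_{(k)}.
\end{equation}

In case (1) the elements of $\cN_0(0)$ are independent of $t$, so their
norms are independent of $k$. For large $k$, \eqref{step} shows that
$\log\|u_k\|_{(k)}$ changes by $O(\ve_k')$ at each step, as required.

In general the unit translation $\tau$ acts on $\cN_0(0)$ with eigenvalues
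of modulus $1$. Hence $\|\cdot\|_{(k)}$ and $\|\cdot\|_{(0)}$ are
comparable on $\cN_0(0)$ up to a power of $k$. In case (2), \eqref{step}
then shows that $u_k$ converges exponentially fast to some $u_\infty\ne0$.
Thus $\|u_k\|_{(k)}=\|\tau^ku_\infty\|_{(0)}+o(1)$, which does not tend to
$0$.
\end{proof}

In particular $\cS_\delta$ is locally constant outside $\Lambda$. For
$\delta\notin\Lambda$ it is therefore the space of germs of solutions in
$L^p_\delta$, for every $p$.

Let $\cH_\delta$ be the space of solutions on $X$ with germ in
$\cS_\delta$. For $\gamma\le\beta$ define the \emph{Calder\'on term}
\begin{equation}\label{cald}
\cC_{[\gamma,\beta]}:=\cH_{\gamma-}/\cH_{\beta+}.
\end{equation}
For the Dirac operator of an exact cone, restriction to a slice identifies
this with the space of the same name in \cite{lm}.

\section{Step 2: The index of cone operators}

Let $P$ be admissible, $1\le p,q\le\infty$, $\gamma\in\rz$, and
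$\beta:=\gamma-m-\frac np+\frac nq$. Consider
\[P_{p,q}:\cc(X)\subset L^p_\beta\to L^q_\gamma.\]
For $\gamma=m-\frac nq$ this is the cone operator $r^{-m}P$ acting from
$L^p(g_0)$ to $L^q(g_0)$. Put $K_q:=\ker\overline{P_{1,q}}$. Let $W$ be the
space of germs of solutions of $P^*v=0$ in $L^{q'}_{-\gamma}$, and let
$d_q:=\dim(W/\cS^*_{(-\gamma)+})$. By Lemma \ref{germs},
$0\le d_q\le N(\gamma)$.

\begin{theorem}\label{general}
\begin{enumerate}
\item[(a)] We have
\[\ind(P_{p,q})=I(\gamma-)-d_q-\dim\big(K_q/(K_q\cap L^p_\beta)\big),\]
and the last term vanishes for $\beta<\gamma$.
\item[(b)] Assume one of the following:
\begin{itemize}
\item $\beta,\gamma\notin\Lambda$;
\item $q>1$, $p<\infty$, and $\ve_k$ decays exponentially;
\item $q>1$, $p<\infty$, $P_0=\partial_t+A$ with $A$ self-adjoint, and
\eqref{rate} holds.
\end{itemize}
Then $d_q=0$, and for $\beta\ge\gamma$ the quotient in (a) is
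$\cC_{[\gamma,\beta]}$.
\item[(c)] Let $(p,q,m)\ne(\infty,1,n)$. Then $\overline{P_{p,q}}$ is
Fredholm if and only if either $\beta<\gamma$, or
$\beta=\gamma\notin\Lambda$, $q>1$ and $p<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The case $\beta<\gamma$.} Choose $a\in(\beta,\gamma)$ with
$[a,\gamma)\cap\Lambda=\emptyset$. Since $0<\theta<m$, there is
$w\in(1,\infty)$ with
\begin{equation}\label{w}
\frac1q-\frac{m-\theta}n<\frac1w<\frac1p+\frac\theta n.
\end{equation}
The Sobolev embeddings on the slabs $Z_k$ can be summed because
$\beta<a<\gamma$. They give dense embeddings
\begin{equation}\label{emb}
H^{\theta,w}_a\subset L^p_\beta,\qquad
L^q_\gamma\subset H^{\theta-m,w}_a.
\end{equation}
Dually, $(L^p_\beta)'\subset H^{-\theta,w'}_{-a}$ and
$H^{\theta^*,w'}_{-a}\subset(L^q_\gamma)'$. Hence the domain of the adjoint
$P_{p,q}'$ contains
\[\cD_0:=\{v\in H^{\theta^*,w'}_{-a};\ P^*v\in(L^p_\beta)'\}.\]
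By Lemmas \ref{fred} and \ref{fa}(1), $P^*:\cD_0\to(L^p_\beta)'$ has index
$-I(a)$, and its cokernel has dimension $\dim\cH_a$ and is spanned by
elements of $\cc$.

We claim that $v\mapsto\chi_kv$, with $k$ large, induces an isomorphism
\[W/\cS^*_{-a}\to\dom(P_{p,q}')/\cD_0.\]
It is well defined and injective, because a germ of solution lies in
$H^{\theta^*,w'}_{-a}$ exactly when it lies in $\cS^*_{-a}$. Given
$v\in\dom(P_{p,q}')$, choose $v_0\in\cD_0$ with $P^*(v-v_0)\in\cc$. Then
$v-v_0$ is smooth and belongs to $(L^q_\gamma)'$, so its germ lies in $W$.
Since $\cc\subset\cD_0$, this proves surjectivity.

It follows that $\overline{P_{p,q}}$ is Fredholm of index $I(\gamma-)-d_q$.
This applies in particular to $p=1$, for which always $\beta<\gamma$. For
every $p$, the source of $P_{p,q}$ embeds in that of $P_{1,q}$, so
$\ker\overline{P_{p,q}}\subset K_q$. Also, $\ker P'_{p,q}$ is independent
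of $p$. For $\beta<\gamma$ the equality of the indices thus gives
$\ker\overline{P_{p,q}}=K_q$.

We note one more consequence. The annihilator of $P^*\cD_0$ in $L^p_\beta$
contains $\cH_a$, so it equals $\cH_a$ for reasons of dimension. The kernel
of $\overline{P_{p,q}}$ is the annihilator of the range of $P'_{p,q}$.
Therefore
\begin{equation}\label{kq}
d_q=0\quad\Longrightarrow\quad K_q=\cH_{\gamma-}.
\end{equation}

\emph{The case $\beta\ge\gamma$.} Let $u\in L^p_\beta$ solve $Pu=0$. Then
$(1-\chi_k)u\to u$ in $L^p_\beta$. The section
$P((1-\chi_k)u)=-[P,\chi_k]u$ is supported in $Z_k$, and by Lemma
\ref{local} it is bounded by $C\|u\|_{L^1(Z_k')}=o(e^{-\beta k})$. So it
tends to $0$ in $L^q_\gamma$, and $u\in\ker\overline{P_{p,q}}$. Thus
$\ker\overline{P_{p,q}}=K_q\cap L^p_\beta$, and comparison with $p=1$
proves (a).

Under each assumption in (b), Lemma \ref{germs} shows that
$W=\cS^*_{(-\gamma)+}$, and that the germs of solutions in $L^p_\beta$ form
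the space $\cS_{\beta+}$. With \eqref{kq} this proves (b).

\emph{The Fredholm property.} Let $\beta=\gamma\notin\Lambda$, $q>1$ and
$p<\infty$. Take $a=\gamma$, and define $w$ by equality in \eqref{w}. Then
$q<w<p$, so \eqref{emb} holds by the limiting Sobolev embeddings. The
argument above shows that $\overline{P_{p,q}}$ is Fredholm.

Conversely, let $\overline{P_{p,q}}$ be Fredholm. By Lemma \ref{fa}(3),
\begin{equation}\label{apriori}
\|u\|_{L^p_\beta}\le C\|Pu\|_{L^q_\gamma}
\end{equation}
for $u\in\cc$ supported outside a compact set. Concentrating $u$ at a point
by dilations shows that $m+\frac np-\frac nq\ge0$, that is,
$\beta\le\gamma$.

Let $\beta=\gamma$, so that $m<n$. The dilations then give
$\|u\|_p\le C\|\hat Pu\|_q$ on $\cc(\rz^n)$, where $\hat P$ is the
principal part of $P$ frozen at the point. The fundamental solutions of
$\hat P$ and $\hat P^*$ are homogeneous of degree $m-n$, so they are not in
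$L^{n/(n-m)}$ near $0$. If $q=1$, then $p=\frac n{n-m}$, and the estimate
fails on mollifications of a cut-off fundamental solution. If $p=\infty$,
the estimate and the Hahn--Banach theorem give a fundamental solution of
$\hat P^*$ in $L^{q'}=L^{n/(n-m)}$. This is impossible, since two
fundamental solutions differ by a smooth function.

Finally let $\beta=\gamma\in\Lambda$. Translating $u$ to infinity, we
obtain \eqref{apriori} for $P_0$ on $\cc(Z)$. Take a solution
$e^{-\zeta t}\phi\neq0$ of $P_0$ with $\Re\zeta=\gamma$, and
$0\neq\psi\in\cc(\rz)$. For $u=\psi(t/k)e^{-\zeta t}\phi$ we get
$k^{1/p}\le Ck^{1/q-1}$, which is false for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Identify the spinor bundles of $r^{-2}g$ and $r^{-2}g_0$ isometrically as
in \cite{bg}, and let $P$ be the chiral Dirac operator of $r^{-2}g$. The
two metrics differ by $O(\ve_k)$ in $C^1(Z_k)$. The principal coefficients
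of $P$ are smooth functions of the metric, and the remaining coefficient is
a smooth function of its $1$-jet. So $P$ is admissible, with limit
$\partial_t+D_M$ and rate $\ve_k$.

The principal symbol of $P-R_T$ is Clifford multiplication composed with a
positive definite endomorphism of $T^*X$. The segment joining $P-R_T$ to
the Dirac operator of $r^{-2}g_0$ therefore consists of elliptic operators,
so $I(\gamma-)$ is given by \eqref{aps}.

The two volume forms are comparable. By \eqref{conf}, $D^+_{p,q}$ is
conjugate to $P_{p,q}$ with $\beta=-\alpha_1$ and $\gamma=\alpha_2$, and
the two definitions of $d_q$ agree. Now apply Theorem \ref{general}.
\end{proof}

\begin{remark}
If $q=1$ and $\sum\ve_k<\infty$, Lemma \ref{germs}(1) gives
$d_1=\dim\ker(D_M-\alpha_2)$. So at this endpoint the effect of the defect
is to replace $\eta_{[\alpha_2,\infty)}$ by $\eta_{(\alpha_2,\infty)}$,
already for exact cones.
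\end{remark}

\section{Slowly converging metrics}\label{slow}

\begin{proof}[Proof of Theorem \ref{sharp}]
Choose $C_0>0$ with $\sum_k\exp(-C_0\sum_{j\le k}e_j)<\infty$. Define a
smooth function $h$ by
\[h(t):=e_k+(e_{k+1}-e_k)\chi_k(t)\qquad\text{for }k\le t\le k+1.\]
For large $t$ put $f:=(1-C_0h/\alpha_2)^{-1}$ and $g:=dr^2+r^2f^2g_M$, and
extend $g$ to $X$. Since $|h|+|h'|=O(e_k)$ on $[k,k+1]$, we have
$\ve_k=O(e_k)$.

The negative Dirac operator of $r^{-2}g=dt^2+f^2g_M$ is
$-\partial_t-\frac{n-1}2\frac{f'}f+\frac1fD_M$. For
$0\ne\phi\in\ker(D_M-\alpha_2)$ it annihilates
\[v=f^{-\frac{n-1}2}\exp\Big(\alpha_2t-C_0\int_0^th\Big)\phi.\]
The section $e^{-\alpha_2t}v$ is bounded and integrable, so it lies in
$L^{q'}$. It does not decay exponentially, because $h\to0$. Hence
$d_q\ge\dim\ker(D_M-\alpha_2)$, and equality holds by Theorem \ref{main}.
\end{proof}

\section{Step 3: Induction on the depth}

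\subsection{Wedge spaces}
\begin{defi}\label{wedge}
A wedge space of depth $0$ is a closed Riemannian manifold. A \emph{wedge
space} of depth at most $k$ is a Riemannian manifold $(X,g)$, open and
dense in a compact Hausdorff space $\oX$, with the following data at each
$x\in\oX\setminus X$:
\begin{itemize}
\item an integer $b\ge0$, and a wedge space $L$ of positive dimension and
of depth at most $k-1$, called the link;
\item a homeomorphism of a neighborhood of $x$ onto a neighborhood of the
origin in $\rz^b\times\mathrm{Cone}(\overline L)$, which maps $x$ to the
origin and identifies $X$ diffeomorphically with the corresponding part of
the \emph{model}
\[Y:=\rz^b\times(0,\infty)\times L,\qquad g_x:=dy^2+dr^2+r^2g_L.\]
\end{itemize}
We require that
\begin{equation}\label{asy}
|g-g_x|+\rho|\nabla^{g_x}g|\longrightarrow0\quad\text{at }x,
\end{equation}
where $\rho$ is the distance to $\oX\setminus X$, truncated at $1$. We also
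require that the vertices, i.e., the points with $b=0$, be finite in
number.
\end{defi}

The usual iterated wedge metrics are of this kind, as one sees by freezing
coefficients. The rate in Theorem \ref{strat}(b) refers to \eqref{asy}.
Near $x$ the function $\rho$ is comparable to $r\rho_L$, and on $Y$ we put
$\rho:=r\rho_L$. A spin structure on $X$ induces one on every link.

From now on function spaces refer to the wedge metric. On a wedge space or
on a model, define the spaces of spinors
\[\cB^{w,\delta}:=\{f;\ \rho^\delta f\in L^w\},\qquad
\cA^{w,\delta}:=\{u;\ \rho^{\delta-1}u,\ \rho^\delta\nabla u\in L^w\}.\]
The space $\cc$ is dense in both, by cutting off and mollifying. On a wedge
space the inclusion $\cA^{w,\delta}\subset\cB^{w,\delta}$ is compact, by
Rellich's theorem on $\{\rho\ge\epsilon\}$ and the extra factor $\rho$ on
the complement.

By definition, $\Spec D_L$ is the set of eigenvalues of $D_L$ on
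$\cA^{2,1/2}(L)$. It is real, because $D_L$ is symmetric on this space by
density. For smooth $L$ it is the usual spectrum.

Fix $1<q<\infty$. We use three values of $(w,\delta)$, namely $(q,0)$,
$(q',1)$ and $(2,\frac12)$. For a link of dimension $c-1$, the number
\begin{equation}\label{alpha}
\alpha:=\frac{c+1}2-\frac cw-\delta
\end{equation}
equals $\alpha_L$, $-\alpha_L$ and $0$ respectively. The notation
$(\cA,\cB)$ stands for any of these three pairs of spaces, or for their
intersection. We call these \emph{the four pairs}. For $a\in\rz$ we define
$(\cA_a,\cB_a)$ by multiplying the weight $\rho^\delta$ by $r^{\alpha-a}$
near the vertices, with $c=n$ in \eqref{alpha}.

\begin{prop}\label{param}
Let $X$ be a spin wedge space satisfying $(W_q)$. If $X$ has no vertices,
then $D:\cA\to\cB$ has a parametrix common to the four pairs. If $n$ is
even and $a\notin\Spec D_M$, then the same holds for $D^+:\cA_a\to\cB_a$,
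vertices being allowed.
\end{prop}

Call a spin wedge space $L$ \emph{good} if the conclusion holds for
$V\times L$, for every closed spin manifold $V$ of positive dimension. Such
a product has no vertices, and has the same depth and the same links as $L$.

\subsection{The operator on the link}
For a spin manifold $V$, let $\iota$ exchange the summands of
$\Sigma V\oplus\Sigma V$, and put $Q_V:=\iota(D_V\oplus-D_V)$. This
operator is formally skew-adjoint, and on $V\times L$ it commutes with
$D_L$. The operator $\iota(Q_V+D_L)$ is a direct sum of copies of
$\pm D_{V\times L}$. We may therefore work with $Q_V+D_L$ in place of
$D_{V\times L}$. If $\dim V=1$, then
$Q_V\cong\partial_t\oplus-\partial_t$.

\begin{lemma}\label{link}
Let $L$ be good. For each of the four pairs, $D_L$ with domain $\cA(L)$ has
compact resolvent in $\cB(L)$, and its spectrum is $\Spec D_L$. The
resolvents agree with each other. The eigenvalues are semisimple, and the
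eigenspinors lie in all the spaces $\cA(L)$. For some $\kappa_0>0$,
\[\|(z-D_L)^{-1}\|_{\cB\to\cB}\le C/|z|\qquad
\text{for }|\Re z|\le\kappa_0|\Im z|,\ |z|\text{ large}.\]
\end{lemma}
\begin{proof}
We use Agmon's device of adding a variable \cite{agmon}. The operator
$T=\partial_t+D_L$ on $S^1\times L$ is Fredholm and commutes with
rotations. Its kernel and cokernel involve only finitely many characters of
$S^1$. So $T$ is invertible between the closed subspaces where the
corresponding Fourier coefficients vanish. Applying this to $e^{i\tau t}u$,
we see that $D_L+i\tau$ is invertible for integers $\tau$ of large modulus,
with $|\tau|\|u\|_\cB\le C\|(D_L+i\tau)u\|_\cB$. A Neumann series gives the
stated bound. The resolvent is compact because $\cA\subset\cB$ is compact.

Compress the parametrix of $T$ to the sections independent of $t$. This
gives a parametrix of $D_L$, hence of $D_L-z$, common to the four pairs. By
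Lemma \ref{fa}(2) the kernel of $D_L-z$ is the same for all of them, so the
spectra coincide. As the intersection is one of the pairs, the resolvents
agree. The Riesz projections then have the same finite-dimensional ranges,
on which $D_L$ is symmetric.
\end{proof}

\subsection{The model operator}
The metric $r^{-2}g_x$ on $Y$ is the product metric of $\hz\times L$, where
$\hz$ is the hyperbolic half-space of dimension $b+1$ (the $t$-line if
$b=0$). Put $Q:=Q_\hz$. Let $E_\alpha$ be the space of sections over $\hz$
with norm
\[\|r^{-\alpha-b/2}u\|_{L^w(dr\,dy/r)}.\]
The multiplications by $r^{(n+1)/2}$ and $r^{(n-1)/2}$ in \eqref{conf}
transform $\cB^{w,\delta}(Y)$ and $\cA^{w,\delta}(Y)$ respectively into
\[\tB_\alpha:=E_\alpha\big(\hz;\cB^{w,\delta}(L)\big),\qquad
\tA_\alpha:=\{u;\ u/\rho_L,\ \nabla u\in\tB_\alpha\},\]
with $\alpha$ given by \eqref{alpha}. Near a vertex, the weights of
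$(\cA_a,\cB_a)$ lead to $(\tA_a,\tB_a)$, and the model for $D^+$ becomes
$\partial_t+D_L$.

\begin{lemma}\label{hyp}
Let $b\ge1$, $\lambda>|\alpha|$ and $\kappa>0$. For
$|\Re z|\ge\lambda+\kappa|\Im z|$, the $L^2$ resolvent $(z+Q)^{-1}$ is
bounded on $E_\alpha$, with norm at most $C/|z|$.
\end{lemma}
\begin{proof}
Put $h:=1/|z|\le1/\lambda$ and $\sigma:=|\Re z|\asymp1/h$. Let
$\Gamma(x,o)$ be the kernel of $(z+Q)^{-1}$, and let $d$ be the distance
from $x$ to $o$. After rescaling lengths by $1/h$, the operators $h(z+Q)$
are uniformly elliptic and uniformly invertible in $L^2$, on manifolds of
uniformly bounded geometry. Hence $|\Gamma|\le Cd^{-b}$ for $d\le4h$.

For $d\ge4h$ we use finite propagation speed, as in \cite{cgt}. Up to sign,
$(z+Q)^{-1}$ is the Laplace transform of the unitary group generated by
$\mp Q$, which propagates with speed $1$. So its $L^2$ norm from the ball
$B(o,h)$ to the complement of $B(o,d-h)$ is at most $Che^{-\sigma d}$. The
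sphere of radius $d$ about $o$ contains at least $C^{-1}(\sinh d/h)^b$
centers $x_i$ of disjoint balls of radius $h$. Interior elliptic estimates
in each variable give
\[\sum_i|\Gamma(x_i,o)|^2\le Ch^{-2(b+1)}(he^{-\sigma d})^2.\]
By rotation invariance all the terms equal $|\Gamma(x,o)|^2$, so
\[|\Gamma(x,o)|\le Ch^{-b}(h/\sinh d)^{b/2}e^{-\sigma d}.\]

The part $d\le4/\lambda$ of the kernel has integral $O(h)$ in each
variable, and the weight changes by a bounded factor at such distances. Its
norm on $E_\alpha$ is therefore $O(h)$. The remaining part is bounded by
\[Che^{-(\frac b2+\lambda)d}\asymp
h\left(\frac{rr'}{(r+r')^2+|y-y'|^2}\right)^{\frac b2+\lambda}.\]
Multiply this by the weight ratio $(r/r')^{-\alpha-b/2}$ and by the density
$r'^{-b}$ of the hyperbolic volume with respect to $dr'dy'/r'$, and
integrate in $y-y'$. The result is at most
$Che^{\alpha(t-t')-\lambda|t-t'|}$, whose integral in $t-t'$ is $O(h)$.
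Young's inequality ends the proof.
\end{proof}

\begin{lemma}\label{model}
Let $L$ be good.
\begin{enumerate}
\item If $b\ge1$ and $\Spec D_L\cap[-|\alpha_L|,|\alpha_L|]=\emptyset$,
then $D:\cA(Y)\to\cB(Y)$ is invertible for the four pairs.
\item Let $b=0$, let $J$ be a compact interval, and let $\Pi$ be the Riesz
projection of $D_L$ for $J$. On sections with values in $\ker\Pi$, the
operator $\partial_t+D_L:\tA_a\to\tB_a$ is invertible for all $a\in J$. The
inverses for different $a$ and different pairs agree.
\end{enumerate}
\end{lemma}
\begin{proof}
A unit ball of $\hz$ embeds isometrically in a closed spin manifold $V$ of
the same dimension. Since $L$ is good, Lemma \ref{fa}(3) gives
\begin{equation}\label{closed}
\|u\|_{\tA}\le C\big(\|(Q+D_L)u\|_{\tB}+\|u\|_{\tB}\big)
\end{equation}
for $u$ supported over this ball. By homogeneity of $\hz$, and because the
weight varies by a bounded factor on unit balls, the constant is the same
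for all balls. A uniform partition of unity gives \eqref{closed} for all
$u\in\tA$. Thus $Q+D_L$ is closed on $\tA$.

In case (1) choose $\lambda>|\alpha_L|$ such that
$[j_-,j_+]:=[-\lambda,\lambda]$ contains no eigenvalue. In case (2) write
$Q$ for $\partial_t$, restrict $D_L$ to $\ker\Pi$, and choose $[j_-,j_+]$
free of spectrum and containing $J$ in its interior. For
$0<\kappa<\kappa_0$ put
\[\Omega:=\{\Re z\ge j_++\kappa|\Im z|\}\cup
\{\Re z\le j_--\kappa|\Im z|\}.\]
On $\Omega$, the resolvent $(z+Q)^{-1}$ is holomorphic and $O(1/(1+|z|))$.
In case (1) this is Lemma \ref{hyp}; in case (2) its norm is at most
$1/|\Re z-a|$. By Lemma \ref{link}, the same is true of $(z-D_L)^{-1}$ on
the closure of the complement of $\Omega$. Both resolvents act on $\tB$ by
Fubini's theorem. So
\[G:=\frac1{2\pi i}\int_{\partial\Omega}(z+Q)^{-1}(z-D_L)^{-1}\,dz\]
is bounded on $\tB$. The formula is the same for all the spaces involved.

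Let $u$ be a finite sum of products of elements of $\cc(\hz)$ and $\cA(L)$,
the latter in $\ker\Pi$ in case (2). Such $u$ are dense in $\tA$ and in
$\tB$. Fix $z_0\in(j_-,j_+)$. The integrand of $G(Q+D_L)u$ equals
\[\Big[(z-D_L)^{-1}u-\frac u{z-z_0}\Big]
-\Big[(z+Q)^{-1}u-\frac u{z-z_0}\Big].\]
The second bracket is holomorphic and $O(|z|^{-2})$ in $\Omega$, so it
contributes nothing. The first is $O(|z|^{-2})$ outside $\Omega$, where it
has a single pole, with residue $-u$. Hence $G(Q+D_L)u=u$.

For such $u$ the integrand of $Gu$ lies in $\tA$, by elliptic regularity on
$\hz$, and $Q+D_L$ commutes with both resolvents. By \eqref{closed} the
integral converges in $\tA$, and $(Q+D_L)Gu=u$. By density and
\eqref{closed}, $G$ is a bounded inverse $\tB\to\tA$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{param}]
In depth $0$ this is classical. By induction on the depth, every link of
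$X$ is good. By $(W_q)$ and Lemma \ref{model}, with $J=\{a\}$ at the
vertices, the model operator at each singular point $x$ is invertible for
the four pairs.

Identify the spinor bundles of $g$ and $g_x$ as in \cite{bg}. By
\eqref{asy},
\[|(D_g-D_{g_x})u|\le o(1)\,(|\nabla u|+|u|/\rho)\quad\text{at }x.\]
So for a small neighborhood $U$ of $x$, the operator
$D_{g_x}+1_U(D_g-D_{g_x})$ has an inverse $G_x$ common to the four pairs.
Cover the singular set by finitely many such neighborhoods, and the rest of
$X$ by a relatively compact open set, on which we use a classical
parametrix. Take a subordinate partition of unity $(\varphi_x)$, and
cut-offs $\psi_x$ equal to $1$ on the support of $\varphi_x$, all with
bounded gradient. Then $\sum\psi_xG_x\varphi_x$ is a parametrix. Indeed,
the errors coming from the singular points are $[D,\psi_x]G_x\varphi_x$ and
$\psi_xG_x[D,\varphi_x]$, and they factor through the compact inclusion
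$\cA\subset\cB$.
\end{proof}

\section{The $L^p\to L^q$ index on wedge spaces}\label{lpwedge}

Assume $(W_q)$ and let $n$ be even. For $a\notin\Spec D_M$ let $I(a)$ be
the index of $D^+:\cA_a\to\cB_a$. By Proposition \ref{param} and Lemma
\ref{fa}(2) it is the same for the four pairs. So it can be computed with
$(w,\delta)=(2,\frac12)$, and does not depend on $q$. We define
\[\ind_\aps(X):=I(0-).\]
If $0\notin\Spec D_M$, then by Lemma \ref{fa}(1) this is the $L^2$ index of
$D^+$ on the domain $\{u\in\cA^{2,1/2};\ D^+u\in L^2\}$. This domain is
closed in the graph norm by Lemma \ref{fa}(3), and is the vertical APS
domain of \cite{agr2}.

\begin{lemma}\label{jump}
For $a\notin\Spec D_M$ we have $I(a)=\ind_\aps(X)-N[0,a)$.
\end{lemma}
\begin{proof}
Let $a<a'$ lie outside $\Spec D_M$. After a perturbation of small norm,
which changes neither $I(a)$ nor $I(a')$, we may assume that $D^+$ equals
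its model near the vertices. By Lemma \ref{fa}(1), $I(a)-I(a')$ is the
codimension of $\cA_{a'}$ in $\{u\in\cA_a;\ D^+u\in\cB_{a'}\}$.

Cut off such a spinor $u$ near the vertices and transfer it to the
cylinder. Let $\Pi$ be the projection for $J=[a,a']$. By Lemma
\ref{model}(2), $(1-\Pi)u\in\tA_{a'}$. Each coefficient $f$ of $\Pi u$ in a
basis of eigenspinors satisfies $f'+\lambda f\in e^{-a't}L^w$, with
$a<\lambda<a'$. So for $t\ge0$ it is a multiple of $e^{-\lambda t}$ modulo
$e^{-a't}W^{1,w}$. All multiples occur, so the codimension is the number of
eigenvalues in $(a,a')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strat}(b)]
Take $(w,\delta)=(q,0)$, so that $\cB_{\alpha_2}=L^q$ and
$\cA_{\alpha_2}=\cA$. Choose $a<\alpha_2$ close to $\alpha_2$, and put
\[\cD:=\{u\in\cA_a;\ D^+u\in L^q\}.\]
By Lemmas \ref{fa}(1) and \ref{jump}, $D^+:\cD\to L^q$ has index
$\ind_\aps(X)-N[0,\alpha_2)$. If $\alpha_2\notin\Spec D_M$, then its
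restriction to $\cA$ has the same index, so $\cD=\cA$. We claim that in all
cases
\begin{equation}\label{domain}
\dom\overline{D^+_{p,q}}=\cD\cap L^p.
\end{equation}

The inclusion $\subset$ follows from Lemma \ref{fa}(3) applied to
$D^+:\cA_a\to\cB_a$. Conversely, every $u\in\cA\cap L^p$ lies in the domain
of the closure: the spinors $\chi(\rho/\epsilon-1)u$ converge to $u$ in the
graph norm because $u/\rho\in L^q$, and they can be mollified. This proves
\eqref{domain} for $\alpha_2\notin\Spec D_M$.

Now let $\alpha_2\in\Spec D_M$ and $u\in\cD\cap L^p$. Let $v$ be obtained
by cutting off $u$ near the vertices and transferring it to the cylinder.
We may assume $\alpha_2-a<\sigma$. The rate of convergence of the metric
then gives $(\partial_t+D_M)v\in\tB_{\alpha_2}$. Let $\Pi$ be the
projection for $J=[a,\alpha_2]$, whose range is $\ker(D_M-\alpha_2)$. By
Lemma \ref{model}(2), $(1-\Pi)v\in\tA_{\alpha_2}$. The function
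$f=e^{\alpha_2t}\Pi v$ vanishes for $t\le0$ and has $f'\in L^q$, so
$f/t\in L^q$ by Hardy's inequality. Thus $u/(r\log r)\in L^q$ near the
vertices. The gradient of $\chi(t/k-1)$ is $O(1/(r|\log r|))$, and is
supported in $\{k\le t\le2k\}$. So $u$ is the limit in the graph norm of
the spinors $(1-\chi(t/k-1))u\in\cA\cap L^p$. This proves \eqref{domain}.

By induction on the depth, each $x\in X$ has a neighborhood uniformly
bi-Lipschitz to a Euclidean ball of radius comparable to $\rho(x)$. Apply
the Sobolev inequality on a cover by such neighborhoods with bounded
overlap. For $p\ge q$ and $\nu:=\alpha_1+\alpha_2\ge0$ we get
\[\|\rho^{-\nu}u\|_{L^p}\le C\|u\|_\cA.\]
Since $X$ has finite volume and $\rho\le Cr$ near the vertices, it follows
that $\cD\subset L^p$ whenever $\nu>0$ and $a$ is close enough to
$\alpha_2$. It also follows when $\nu=0$ and $\alpha_2\notin\Spec D_M$. In
these cases, which include $p=1$, the closure of $D^+_{p,q}$ is the
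Fredholm operator $D^+:\cD\to L^q$, with kernel $K_q$. For general $p$ the
kernel is $K_q\cap L^p$ by \eqref{domain}, while the kernel of the adjoint
does not depend on $p$. The index formula follows.

The Fredholm property fails in the remaining cases as in Theorem
\ref{general}. It would give $\|u\|_p\le C\|D^+u\|_q$ for $u\in\cc$
supported outside a compact set. Concentration at a regular point excludes
$\nu<0$. For $\nu=0$ the estimate passes to the models at the vertices by
dilation, and extends to $\cA(Y)$ by density. If $D_M\phi=\alpha_2\phi$
with $\phi\ne0$, it is violated on the cylinder by
$\psi(t/k)e^{-\alpha_2t}\phi$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strat}(a)]
Sufficiency is contained in Proposition \ref{param}. Assume that
$D^+:\cA^{q,0}\to L^q$ is Fredholm. Apply Lemma \ref{fa}(3) to this
operator and to its adjoint, and note that
$\|f\|_{(\cA^{q,0})'}\le C\|\rho f\|_{q'}$. For $u\in\cc$ supported outside
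a compact set we get
\begin{equation}\label{hardy}
\|\rho^{\delta-1}u\|_w\le C\|\rho^\delta Du\|_w,
\end{equation}
with $(w,\delta)=(q,0)$ for positive spinors, and $(w,\delta)=(q',1)$ for
negative spinors. These estimates are scale invariant. By \eqref{asy} they
pass to all the models, and then to the models of the models. Hence, for
each edge link $L$, they hold on a model $Y$ with link $L$ and $b\ge1$.
There a reflection of $\rz^b$ exchanges the chiralities, so both estimates
hold for all spinors.

Suppose that $(W_q)$ fails. Choose an edge link $L$ of least dimension with
an eigenvalue $\lambda$ such that $|\lambda|\le|\alpha_L|$. Then $L$ is
good by Proposition \ref{param}, so an eigenspinor $\phi$ for $\lambda$
lies in all the spaces $\cA(L)$. For one of the two choices of $(w,\delta)$
we have $\alpha\le-|\lambda|$. Applying \eqref{hardy} to $u\otimes\phi$
gives
\[\|u\|_{E_\alpha}\le C\|(Q+\lambda)u\|_{E_\alpha},\qquad u\in\cc(\hz).\]
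By \eqref{conf},
$r^{-b/2}Qr^{b/2}=\sigma_0r\partial_r+r\sum_{j=1}^b\sigma_j\partial_{y_j}$,
where the $\sigma_j$ are anticommuting self-adjoint involutions. Take
$u=r^{b/2}e^{iy_1}\varphi(y/R)v(r)$ with $0\ne\varphi\in\cc(\rz^b)$, and
let $R\to\infty$. In the norm of $L^w(dr/r)$ we obtain
\[\|r^{-\alpha}v\|\le
C\|r^{-\alpha}(\sigma_0r\partial_r+ir\sigma_1+\lambda)v\|,
\qquad v\in\cc(0,\infty).\]
The matrix $i\sigma_0\sigma_1$ has eigenvalues $\pm1$. So the ordinary
differential operator on the right has a non-zero solution $v_0$ which
decays exponentially as $r\to\infty$. By Gronwall's lemma
$v_0=O(r^{-|\lambda|})$ as $r\to0$, so $r^{-\alpha}v_0$ is bounded. Take
$v=\psi(t/k)v_0$, with $\psi\in\cc(\rz)$ and $\psi(0)=1$. The right-hand
side is $O(k^{1/w-1})$, while the left-hand side does not tend to $0$. This
contradiction proves $(W_q)$.

The links of the vertices are now good. If $D_M\phi=\alpha_2\phi$ with
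$\phi\neq0$, then $\psi(t/k)e^{-\alpha_2t}\phi$ violates \eqref{hardy} for
$(w,\delta)=(q,0)$ and large $k$. So $\alpha_2\notin\Spec D_M$.
\end{proof}

Without the gap condition, the index need not exist at all.

\begin{example}
Let $X'$ be an exactly conical spin manifold of even dimension, whose link
$L$ has an eigenvalue $\lambda$ with $|\lambda|<|\alpha_L|$. Let $X$ be the
product of $X'$ with a flat $2$-torus. On each Fourier mode, $D^+$ acts as
the full Dirac operator of $X'$ plus a bounded endomorphism. By Theorem
\ref{general}, the index of this operator in $L^q$ is
$I(\alpha_L-)-I((-\alpha_L)+)$, with $I$ given by \eqref{aps} for $X'$.
This number is non-zero and is the same for all modes. So either the closure
or the adjoint of $D^+_{q,q}$ on $X$ has infinite-dimensional kernel.
\end{example}

\section{Possible extensions}

On wedge spaces we have not treated the exponents $q=1$, $q=\infty$ and
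$p=\infty$. Nor have we treated the borderline case, where the smallest
modulus of an eigenvalue of an edge link is exactly $|\alpha_L|$. There the
operator of Theorem \ref{strat}(a) is not Fredholm, but the closure of
$D^+_{p,q}$ may have a larger domain, and we do not decide when it is
Fredholm. We also give no new local expression for $\ind_\aps(X)$: Theorem
\ref{strat} reduces all the $L^p\to L^q$ indices to this one $L^2$ index.

For cone operators of order $m=n$, the Fredholm criterion in Theorem
\ref{general} omits the single pair $(p,q)=(\infty,1)$. This case does not
occur for the Dirac operator.

\end{document}
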